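# Closing of the hybridization gap between first and second sound at finite amplitude in a weakly interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a weakly interacting Bose gas the velocities of first and second sound undergo an avoided crossing at $k_BT\approx0.6\,gn$, with a gap proportional to $\eta^{3/4}$, where $\eta=gn/k_BT_c^0$. We extend this result to finite amplitude, using the nonlinear two-fluid equations with Bogoliubov thermodynamics to describe the flow driven by a piston of velocity $V$. The linear result holds only for $V\ll\eta^{3/2}c_B$, where $c_B$ is the Bogoliubov velocity. At larger amplitude the hybridization point moves to lower temperature and the gap falls as $\eta^{3/2}/\sqrt V$. The gap closes at $V_c\approx0.46\,\eta\,c_B$, where the two waves join. We obtain the whole crossover explicitly for $\eta\to0$. We also show that the nonlinearity of second sound changes sign at a distance of order $\eta^{1/2}$ above the linear hybridization point.

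---

A superfluid in local thermal equilibrium carries two kinds of sound, and both have now been observed in uniform Bose gases [1,2]. Their theory rests on Landau's two-fluid equations [3,4], which for planar flow and unit atomic mass read

$$
\partial_t n+\partial_x j=0,\qquad \partial_t v+\partial_x(\mu+v^2/2)=0, \tag{1}
$$

$$
\partial_t j+\partial_x\{nv^2+(2v+w)j_0+P\}=0, \tag{2}
$$

$$
\partial_tE+\partial_x\{(\mu+v^2/2)j+v_n(TS+v_nj_0)\}=0 . \tag{3}
$$

Here $v$ and $v_n=v+w$ are the superfluid and normal velocities, $j_0=\rho_nw$ and $j=nv+j_0$. The free energy density $F(n,T,w)$ determines the other quantities through $dF=\mu\,dn-S\,dT-j_0\,dw$, $P=\mu n-F$ and $E=F+TS+v_nj_0+nv^2/2$.

In a dilute gas the two sound modes exchange their character at low temperature [5–7]. Verney, Pitaevskii and Stringari [8] analyzed this hybridization in terms of $\tilde t=k_BT/gn$ and $\eta=gn/k_BT_c^0$, where $g=4\pi\hbar^2a/m$ and $T_c^0$ is the ideal gas transition temperature. For $\eta\to0$ they found the velocities $c_B=\sqrt{gn/m}$ and $c_B\sqrt{f(\tilde t)}$. These cross at $\tilde t_{\rm hyb}\approx0.6$, where a gap proportional to $\eta^{3/4}$ opens. Furutani, Tononi and Salasnich [9] extended the calculation to other dimensions. All these works concern infinitesimal amplitudes. This is a severe restriction, because the normal fraction is only of order $\eta^{3/2}$ and a weak density wave can drive a large temperature wave.

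Weak superfluid shocks were first treated by Khalatnikov [4], whose theory for well separated sound velocities underlies the nonlinear acoustics of helium [10]. Two-fluid Riemann problems have recently been solved in a relativistic model [11]. It is also known from the theory of conservation laws that the usual small-amplitude analysis fails when two wave velocities coincide [12,13]. To our knowledge the effect of finite amplitude on the hybridization in a Bose gas has not been determined.

Our aim is to determine it. Let an impermeable, insulating wall start to move with velocity $V>0$ into a gas at rest. It emits a first sound shock of velocity $D_1$. Behind the shock come a uniform plateau and a second sound wave, whose leading edge has velocity $D_2\le D_1$. The splitting $W=D_1-D_2$ tends to the difference $c_1-c_2$ of the sound velocities as $V\to0$. We define the gap $G(V)$ as the infimum of $W$ at fixed $V$ as the temperature is varied through the hybridization region. In units of $c_B$ we find, for $\eta\to0$,

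$$
G(V)\simeq
\begin{cases}
0.42\,\eta^{3/4}, & V\ll\eta^{3/2},\\
0.20\,\eta^{3/2}/\sqrt V, & \eta^{3/2}\ll V\ll\eta,\\
0, & V_c<V=O(\eta),\quad V_c\approx0.46\,\eta .
\end{cases} \tag{4}
$$

The first line is the law of Ref. [8]. The two crossovers, with exact expressions for the constants, are given in Eqs. (23), (27) and (28).

We use the same Bogoliubov thermodynamics as Ref. [8], now including the relative velocity $w$. In units where $m$, $k_B$, $g$ and the undisturbed density equal one, $F=n^2/2-\nu\psi$ with

$$
\psi=-T\!\int\!\frac{d^3p}{(2\pi)^3}\ln\!\left(1-e^{-(\varepsilon-p_xw)/T}\right)-\frac{8n^{5/2}}{15\pi^2},\qquad
\nu=\frac{(2\pi\eta)^{3/2}}{\zeta(3/2)}, \tag{5}
$$

and $\varepsilon^2=np^2+p^4/4$. The function $\psi$ is smooth for $|w|<\sqrt n$. We write $S=\nu s$ and $j_0=\nu q$, so that $s=\psi_T$ and $q=\psi_w=\varrho w+O(w^3)$. The subscripts on $\psi$ denote derivatives.

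At $n=1$ and $w=0$ one has $p^2=2(R-1)$ with $R=\sqrt{1+\varepsilon^2}$. An integration by parts gives

$$
s=\frac1{6\pi^2}\int_0^\infty\frac{p^3\,\varepsilon\,d\varepsilon}{4T^2\sinh^2(\varepsilon/2T)} . \tag{6}
$$

Let $\langle\cdot\rangle$ be the average with this integrand as weight, and let a prime denote $d/d\ln T$. Using $d\ln p^2/d\ln\varepsilon=1+1/R$ and $p\,dp=\varepsilon\,d\varepsilon/R$ we obtain

$$
\gamma\equiv\frac{s'}{s}=\frac32(1+\chi),\qquad \varrho=\chi Ts,\qquad \chi\equiv\langle1/R\rangle . \tag{7}
$$

The function of Ref. [8] is therefore $f=1/\gamma\chi$, and we set $c=\sqrt f$. Differentiating the weight gives

$$
\chi'={\rm Cov}\!\left(\frac1R,\ \frac\varepsilon T\coth\frac{\varepsilon}{2T}\right)<0, \tag{8}
$$

since one argument decreases with $\varepsilon$ and the other increases. Thus $c'>0$. As $\chi$ falls from 1 to 0, the condition $c=1$ is met once. This fixes $\tilde t_{\rm hyb}$, where $\gamma=\gamma_h\equiv(3+\sqrt{33})/4$.

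Consider now a discontinuity of velocity $D$. Let $[X]$ be the value of $X$ behind it minus the value ahead, and $\bar X$ the mean of the two. With $\hat v=v-D$ and $\hat v_n=v_n-D$, the conservation laws (1)–(3) require

$$
[n\hat v+\nu q]=0,\qquad [\hat v^2/2+n-\nu\psi_n]=0, \tag{9a,b}
$$

$$
[q\hat v_n]+\bar q[v]+[\psi]-\overline{\psi_n}\,[n]+\tfrac14\Xi\,[n]=0, \tag{9c}
$$

$$
[\hat v_n(Ts+\hat v_nq)]=0, \tag{9d}
$$

where $\Xi=[v]^2/\nu$. Equation (9d) follows from the energy flux and Eqs. (9a,b). To obtain Eq. (9c), write the momentum flux in the frame of the front as $\hat v\hat\jmath+\nu\hat v_nq+n^2/2+\nu(\psi-n\psi_n)$. The constant mass flux is $\hat\jmath=\bar n\bar{\hat v}+[n][v]/4+\nu\bar q$, and the remaining terms of order $\nu^0$ cancel by Eq. (9b).

Let $Z=(n,v,\ln T,w)$. We write each jump as $[Z]$ times the gradient averaged along the segment joining the two states. Equations (9) then become four homogeneous linear equations for $[Z]$. Their coefficients are symmetric in the two states and smooth in these states, $D$, $\Xi$ and $\nu$, including at $\nu=0$. For coinciding states and $\Xi=0$ they are the equations for $dZ$ in a fan, that is, a smooth flow depending only on $x/t=D$.

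Set $u=[n]$ and $\theta=[\ln T]$. The scaling $s(n,T)=n^{3/2}s(1,T/n)$ gives, for a state at rest,

$$
\begin{gathered}
[v]=Du-\nu Ts\,\theta/D,\qquad [w]=\theta/\chi D,\\
(D^2-1+\nu\psi_{nn})\,u=\nu Ts(\gamma-\tfrac12)\,\theta,\\
(D^2-c^2+\nu Ts/\gamma)\,\theta=D^2(\gamma-\tfrac12)\,u/\gamma .
\end{gathered} \tag{10}
$$

For nearby states, positive $D$ and small $\Xi$, we can still solve Eqs. (9a,c) for $[v]$ and $[w]$. The diagonal coefficients of the two remaining equations have simple zeros in $D$. Dividing out their nonvanishing factors yields the exact form

$$
(D-\lambda_B)\,u=\nu A\,\theta,\qquad (D-\lambda_T)\,\theta=B\,u . \tag{11}
$$

The factor $\nu$ appears because $T$ and $w$ enter Eqs. (9a,b) only at that order. All the coefficients are smooth, and $A$ and $B$, which also depend on $D$, are positive. Moreover $\lambda_B=\bar v+\sqrt{\bar n}+O(\nu)$, and $\lambda_T=c+O(\nu)$ at rest. Since $\Xi$ multiplies only $u$, it does not enter $\lambda_T$.

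With $r=u/\theta$ and $y=\lambda_T-\lambda_B$, Eq. (11) gives

$$
(D-\lambda_B)(D-\lambda_T)=\nu AB,\qquad y=\nu A/r-Br . \tag{12}
$$

The upper root, with $r>0$, is first sound. The lower root, with $r<0$, is second sound. For a gas at rest near $\tilde t_{\rm hyb}$ this reproduces the linear avoided crossing, $c_1-c_2\simeq\sqrt{y^2+4\kappa^2}$. Here $\kappa^2$ is the leading value of $\nu AB$ at the crossing, and Eq. (10) gives

$$
B_h=\frac{\gamma_h-1/2}{2\gamma_h},\qquad 2\kappa=\left(\gamma_h-\tfrac12\right)\sqrt{\rho_n/\rho}\ \propto\ \eta^{3/4}. \tag{13}
$$

Nonlinear effects are governed by the variation of the roots with the state. Differentiating Eq. (12) and multiplying by $r$, we find

$$
(Br^2+\nu A)\{1+O(\sqrt\nu)\}\,dD=Br^2\,d\lambda_B+\nu A\,d\lambda_T+\nu r\,d(AB), \tag{14}
$$

where $d(AB)$ is taken at fixed $D$. In particular, the roots have bounded derivatives uniformly in $\nu$, although their distance can be as small as $\sqrt\nu$.

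To evaluate $d\lambda_T$, take $\nu=0$, $n=1$ and $v=0$. The differential forms of Eqs. (9c,d) are then equivalent to $d(s\hat v_n)=0$ and $d(q\hat v_n)+q\,dw+s\,dT=0$. To first order in $w$, using $s_w=\varrho_Tw$, their determinant vanishes when

$$
\varrho s_T(D-w)(D-3w)=(s-D\varrho_Tw)^2 .
$$

Hence $\lambda_T=c+(2-\varrho'/\gamma\varrho)w$. Along a purely thermal wave $dw=\gamma c\,d\ln T$, so that

$$
\alpha\equiv\frac{d\lambda_T}{d\ln T}=c\left(\gamma-1+\frac{c'}c-\frac{\chi'}\chi\right)>0 . \tag{15}
$$

This is Khalatnikov's coefficient [4] for the gas of excitations. Its sign follows from Eqs. (7) and (8).

Along an actual sound wave in the gas at rest, $d\lambda_B/d\ln T=(D+\frac12)r+O(\nu)$ and $d\lambda_T/d\ln T=\alpha+O(|r|+\nu)$. Also $r(D-1)=O(\nu)$ by Eq. (11). The nonlinearity coefficient of either branch is therefore

$$
\Lambda\equiv\frac{dD}{d\ln T}=\frac{\frac32Br^3+\nu A\alpha+\nu\,O(|r|+\nu)}{(Br^2+\nu A)\{1+O(\sqrt\nu)\}} . \tag{16}
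$$

This holds uniformly on any compact interval of positive temperatures around $\tilde t_{\rm hyb}$.

For first sound $r>0$, and $\Lambda_1$ is positive throughout the interval when $\eta$ is small. For second sound the numerator can vanish only at $r^3\simeq-2\nu A\alpha/3B$. By Eq. (12) this means $y\simeq y_*$, or $\tilde t\simeq\tilde t_*$, where

$$
y_*=\left(\tfrac23\Gamma\kappa^2\right)^{1/3},\qquad \Gamma=\alpha_hB_h,\qquad \tilde t_*=\tilde t_{\rm hyb}\left(1+y_*/c_h'\right), \tag{17}
$$

and the subscript $h$ denotes values at $\tilde t_{\rm hyb}$. Near this point $r'\simeq-c_h'/B_h$. The derivative of the numerator is then $\frac92Br^2r'+O(\nu)$, which is negative because $r^2\sim\nu^{2/3}$. So $\Lambda_2$ has exactly one zero in the interval, at a distance of order $\eta^{1/2}$ above $\tilde t_{\rm hyb}$. It is positive below this zero and negative above it.

At $\tilde t_{\rm hyb}$ itself, $r\simeq\pm\kappa/B_h$ and $dD/dn\simeq\pm\Gamma/2\kappa$. The nonlinearity per unit density change thus diverges as $\eta^{-3/4}$, whereas it equals $3/2$ at $T=0$.

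We can now construct the piston flow. The conditions at the wall are $v=V$ and $w=0$. Let $\theta_1>0$ be the jump of $\ln T$ in the leading shock, and define

$$
y_0=c(\tilde t)-1,\qquad y_1=y_0+\alpha_h\theta_1,\qquad \bar y=(y_0+y_1)/2 .
$$

By the hybridization region we mean $L\equiv\kappa+|y_0|+\alpha_h\theta_1\le C\nu^{1/3}$, with $C$ a fixed constant as large as desired. In this region $r=O(L)$, and Eqs. (9) reduce for both branches to

$$
[Z]=\theta\,\big(r,\ \ r\{1+O(L)\}+O(\nu),\ \ 1,\ \ \gamma_h+O(L)\big). \tag{18}
$$

For the first sound root and given $\theta_1$, Eq. (18) is a fixed-point equation for the state behind the shock. For a suitable constant $C_1$ it maps the set $|u|,|[v]|\le C_1L\theta_1$, $|[w]|\le2\gamma_h\theta_1$ into itself. On this set $\Xi=O(L^2\theta_1^2/\nu)=O(\theta_1)$.

By Eq. (14), the vector multiplying $\theta$ has bounded derivatives with respect to the states. Its derivative with respect to $\Xi$ is $O(L)$, while $\partial\Xi/\partial[v]=O(L^2/\nu)$. Since $L^3=O(\nu)$, the map has Lipschitz constant $O(L)$ and is a contraction. We obtain an exact solution $Z_1$ of Eqs. (9), continuous in $\tilde t$ and $\theta_1$, with density jump $u_1>0$.

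To check that this shock is admissible, regard the upper root of Eq. (12) as a function of two states and $\Xi$. Start with both states equal to the undisturbed state $Z_0$. Move one linearly to $Z_1$ while switching $\Xi$ on, then move the other while switching $\Xi$ off. The root passes from $c_1(Z_0)$ through $D_1$ to $c_1(Z_1)$. Per unit path parameter,

$$
d\lambda_B=\tfrac34u_1\{1+O(L)\}+O(\nu\theta_1),\qquad d\lambda_T=\tfrac12\alpha_h\theta_1\{1+O(L)\},
$$

and $d(AB)=O(\theta_1)$. The right-hand side of Eq. (14) is positive, so $c_1(Z_0)<D_1<c_1(Z_1)$. These are the Lax conditions [14], together with $D_1\ge c_2(Z_1)$, which we examine below.

Behind the plateau we follow the second sound fan from $Z_1$ towards lower temperature until $w=0$. By Eq. (18) this happens at $\ln(T/\tilde t)=O(L\theta_1)$. The value of $v$ at that point is the piston velocity. The fan is single valued if $\Lambda_2>0$ along it. For these moving states the two leading terms in the numerator of Eq. (16) acquire only relative corrections $O(L)$. It is therefore sufficient that $y_1/y_*$ stay below a constant smaller than one.

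Throughout the flow $\nu AB=\kappa^2\{1+O(L)\}$ and $y=y_0+\alpha_h\ln(T/\tilde t)+O(L^2)$. For a discontinuity, $y$ is the mean of the values on its two sides to the same accuracy. Setting $y=2\kappa\sinh\varphi$, we solve Eq. (12) as

$$
D-\lambda_B=\pm\kappa e^{\pm\varphi},\qquad r=\pm\kappa e^{\mp\varphi}/B_h , \tag{19}
$$

with the upper signs for first sound. Since $|d\varphi/dy|\le1/2\kappa$, the relative errors are $O(\sigma)$, where $\sigma=L^2/\kappa=O(\nu^{1/6})$.

Let $\varphi_0,\varphi_1,\bar\varphi$ correspond to $y_0,y_1,\bar y$. Adding the velocity changes across the shock and the fan gives

$$
\Gamma u_1=\kappa e^{-\bar\varphi}(y_1-y_0),\qquad
\Gamma V=\Gamma u_1+\int_{y_0}^{y_1}\kappa e^{\varphi}\,dy . \tag{20}
$$

If $\lambda_0$ is the undisturbed value of $\lambda_B$, the velocities are

$$
D_1-\lambda_0=\kappa e^{\bar\varphi}+\tfrac34u_1,\qquad
c_2-\lambda_0=-\kappa e^{-\varphi}+\tfrac32(n-1). \tag{21}
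$$

The second formula holds at any point behind the shock. The fan starts at $D_2=c_2(Z_1)$, so

$$
W=\kappa\left(e^{\bar\varphi}+e^{-\varphi_1}\right)-\tfrac34u_1 . \tag{22}
$$

Each term in Eqs. (20)–(22) has relative error $O(\sigma)$. Indeed, the omitted terms in $V$ are $O(L^2\theta_1)$, while $\Gamma V\gtrsim2\kappa(y_1-y_0)$ by the convexity of $e^\varphi$ in $y$. The omitted $O(\nu L)$ terms in $\lambda_B$ are negligible because $\kappa e^{\pm\varphi}\gtrsim\kappa^2/L$. Whenever the fan is single valued and $W\ge0$, we have an admissible solution of the piston problem.

For larger $y_1$ the coefficient $\Lambda_2$ changes sign. The second wave may then begin with a discontinuity, followed by a fan [15]. We include such flows in the definition of $G$, but only need to bound their splitting. Let the discontinuity lower $y$ from $y_1$ to $y_2$ and lead to a state $Z_2$. It contributes $\kappa e^{\varphi}(y_1-y_2)$ to $\Gamma V$, with $\varphi$ taken at $(y_1+y_2)/2$. Its Lax condition $D_2\le c_2(Z_2)$ gives

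$$
W\ge D_1-c_2(Z_2)=\kappa\left(e^{\bar\varphi}+e^{-\varphi_2}\right)\{1+O(\sigma)\}+O(L^2).
$$

A pure fan is the case $y_2=y_1$. Note that $L^2\ll\kappa$ in the whole hybridization region.

Consider first $V=O(V_0)$, where $V_0=\kappa^2/\Gamma\propto\eta^{3/2}$. A splitting $W=O(\kappa)$ requires $e^{\bar\varphi}$ and $e^{-\varphi_2}$ to be bounded. Since $u_1\lesssim V$, Eq. (20) then gives $y_1-y_0=O(\kappa)$, and hence $L=O(\kappa)$. Here $\Lambda_2>0$, so the second wave is a fan. Equations (20) and (22) become

$$
\begin{aligned}
\frac V{V_0}&=2e^{-\bar\varphi}(\sinh\varphi_1-\sinh\varphi_0)+\frac{e^{2\varphi_1}-e^{2\varphi_0}}2+\varphi_1-\varphi_0,\\
\frac W\kappa&=e^{\bar\varphi}+e^{-\varphi_1},
\end{aligned} \tag{23}
$$

with $2\sinh\bar\varphi=\sinh\varphi_0+\sinh\varphi_1$ and relative errors $O(\eta^{3/4})$. The first equation determines $\varphi_1$, because its right-hand side satisfies

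$$
2\Gamma\frac{\partial V}{\partial y_1}=\sqrt{y_1^2+4\kappa^2}+\frac{\bar yy_1+4\kappa^2}{\sqrt{\bar y^2+4\kappa^2}}>0
$$

by the Schwarz inequality. Minimizing the second equation over $\varphi_0$ gives $G/2\kappa$ as a function of $V/V_0$ alone.

For small $V/V_0$, put $\xi=\varphi_1-\varphi_0\simeq V/4V_0$. Then $W\simeq2\kappa e^{-\xi/4}\cosh(\varphi_0+3\xi/4)$, so that

$$
G\simeq2\kappa\left(1-\frac V{16V_0}\right)\quad\text{at}\quad y_0\simeq-\frac{3\kappa V}{8V_0}. \tag{24}
$$

The gap starts to shrink, and the hybridization point starts to move down in temperature.

Consider next $V_0\ll V=O(\nu^{2/3})$. We shall exhibit flows with $W\ll\kappa$, so only such flows matter for the gap. The bound on $W$ shows that they have $-\bar y\gg\kappa$ and $y_1\ge y_2\gg\kappa$. We can then use $\kappa e^{\varphi}\simeq y$ for $y\gg\kappa$ and $\kappa e^{-\varphi}\simeq-y$ for $-y\gg\kappa$.

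The shock, the possible second discontinuity and the fan contribute $(y_0^2-y_1^2)/2$, $(y_1^2-y_2^2)/2$ and $y_2^2/2$ to $\Gamma V$, up to $o(y_0^2)$. Their sum fixes the hybridization point:

$$
y_0\simeq-\sqrt{2\Gamma V}. \tag{25}
$$

Let $Y=-y_0/y_*$ and $z_i=y_i/y_*$, so that $0<z_2\le z_1<Y$. In units of $\kappa^2/y_*$, Eq. (21) gives

$$
D_1-\lambda_0\simeq\frac{2}{Y-z_1}+\frac{Y^2-z_1^2}4,\qquad
c_2(Z_2)-\lambda_0\simeq-\frac1{z_2}+\frac{Y^2-z_2^2}2 .
$$

For a pure fan the splitting in these units is $h(Y,z_1)$, where

$$
h(Y,z)=\frac2{Y-z}+\frac1z-\frac{Y^2-z^2}4=\frac{(Y+z)\{4-z(Y-z)^2\}}{4z(Y-z)} . \tag{26}
$$

On $0<z<Y$ the maximum of $z(Y-z)^2$ is $4Y^3/27$, reached at $z=Y/3$. The behavior of $h$ therefore changes at $Y=3$.

For $Y<3$ the function $h$ is positive. Its negative term is at most $Y^3/27$ times the sum of the positive ones, so the relative errors remain small as long as $Y$ stays away from 3. Moreover $D_1$ increases with $z_1$, its derivative being proportional to $4-z_1(Y-z_1)^2$. Every flow, with or without a second discontinuity, thus has $W\ge(\kappa^2/y_*)\,h(Y,z_2)\{1-o(1)\}$.

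The minimum of this bound is attained by a pure fan. Indeed, $h$ is convex in $z$ and diverges at both ends of the interval. For $1<Y<3$ one has $\partial_zh(Y,1)=2/(Y-1)^2-1/2>0$. The minimum therefore always lies at $z<1$, where the fan is single valued. Keeping $z/Y$ at its optimal value and varying the temperature, we reach the prescribed $V$ by continuity. We conclude that

$$
G(V)=\frac{\kappa^2}{y_*}\min_{0<z<Y}h(Y,z)\,\{1+o(1)\},\qquad Y=3\sqrt{V/V_c}, \tag{27}
$$

where

$$
V_c=\frac{9y_*^2}{2\Gamma}=\frac{9}{2\Gamma}\left(\frac{2\Gamma\kappa^2}3\right)^{2/3}\propto\eta . \tag{28}
$$

For $V\ll V_c$ the minimum is at $z=(\sqrt2-1)Y$, and $G\simeq(3+2\sqrt2)\,\kappa^2/\sqrt{2\Gamma V}$. This is the second line of Eq. (4). As $V$ approaches $V_c$, the minimum moves to $z=1$ and the limiting function (27) vanishes linearly, as $3(\kappa^2/y_*)(1-V/V_c)$.

For any fixed $Y>3$, the equation $z(Y-z)^2=4$ has a simple root $z_0<1$, at which $h$ changes sign. Take a small rectangle around $(Y,z_0)$. On it the exact functions $V$ and $D_1-c_2(Z_1)$ are continuous and, after rescaling, converge uniformly to $Y^2$ and $h$. The first passes through the prescribed value between one pair of sides, and the second changes sign between the other pair.

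By the two-dimensional intermediate value theorem (Poincaré–Miranda), for small $\eta$ there is an exact piston flow with the prescribed $V$ and with $W=0$. In this flow the second sound fan is attached to the first sound shock and the plateau has disappeared. This establishes the last line of Eq. (4), with threshold $V_c\{1+o(1)\}$.

The gap first closes at $y_0\simeq-3y_*$, that is, at a temperature $\tilde t_{\rm cl}$ given by

$$
\tilde t_{\rm hyb}-\tilde t_{\rm cl}\simeq3\,(\tilde t_*-\tilde t_{\rm hyb}). \tag{29}
$$

At this point the shock carries $8/9$ of the total compression. The gas just behind it has $y=y_*$, where the nonlinearity of second sound vanishes.

The numerical prefactors require only the integrals (6)–(8). The trapezoidal rule with unit step in $\varepsilon/T$, carried out by hand at $T=0.6$, gives $s\approx0.0385$, $\chi\approx0.456$ and $\chi'\approx-0.266$. It follows that

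$$
\tilde t_{\rm hyb}\approx0.596,\qquad c_h'\approx0.38,\qquad \alpha_h\approx2.15,\qquad \Gamma\approx0.83,
$$

and that $\kappa\approx0.21\,\eta^{3/4}$ and $y_*\approx0.29\,\eta^{1/2}$. For $V_0\ll V<V_c$ the hybridization point is shifted by about $-2.0\sqrt V$. The two special temperatures are $\tilde t_*\approx\tilde t_{\rm hyb}+0.45\,\eta^{1/2}$ and $\tilde t_{\rm cl}\approx\tilde t_{\rm hyb}-1.4\,\eta^{1/2}$. None of the derivations depends on these rounded values.

These results bear on the proposal of Ref. [8] to detect the hybridization through two fronts launched by one density perturbation. If the temperature is held at $\tilde t_{\rm hyb}$, Eqs. (20) and (22) give $W\simeq\sqrt{\Gamma V/2}$ for $V_0\ll V\ll V_c$. The observed splitting would then measure the drive and be independent of $\eta$. For $na^3=10^{-6}$ the leading-order formulas give $V_0\approx4\times10^{-4}c_B$ and $V_c\approx0.02\,c_B$, so compressions of order one percent are already nonlinear. At this gas parameter $\kappa/y_*\approx0.3$ and the three regimes are not well separated, so these two figures indicate only orders of magnitude.

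Piston flows have been realized with moving optical walls [16,17]. Applying them here requires the collisional regime and a sample long enough for the distance between the fronts to exceed their dissipative widths, which is demanding at such low temperatures. Our results hold within ideal two-fluid hydrodynamics with the free energy (5), and we have not addressed the internal structure of the fronts or their transverse stability.
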